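# Quantum separability is ∃ℝ-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that deciding whether a bipartite density matrix with rational entries is separable is complete for the existential theory of the reals. The same construction shows that approximate separability is NP-hard under many-one reductions, which answers a question of Ioannou (2007). We also show that deciding whether the distance to the separable states is below a threshold is ∃ℝ-complete, and that entanglement witnesses can require exponentially many bits.

## 1. Introduction

A *state* on $\mathbb C^d\otimes\mathbb C^d$ is a positive semidefinite matrix of trace one. It is *separable* if it is a convex combination of product states $aa^*\otimes bb^*$, and *entangled* otherwise. Write $\|\cdot\|$ for the Frobenius norm, and put
$$\Delta(\rho)=\min\{\|\rho-\sigma\|:\sigma\text{ separable}\}.$$
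A Hermitian matrix $W$ is *block positive* if $\operatorname{tr}(W\sigma)\ge0$ for all separable $\sigma$. It is a *witness* for $\rho$ if also $\operatorname{tr}(W\rho)<0$. Input matrices have entries in $\mathbb Q(i)$, written in binary.

The class $\exists\mathbb R$ consists of the problems that reduce to the existential theory of the reals by polynomial-time many-one reductions. It satisfies $\mathrm{NP}\subseteq\exists\mathbb R\subseteq\mathrm{PSPACE}$.

### Previous results

Gurvits [10] proved that weak membership in the set of separable states is NP-hard at inverse-exponential accuracy. Gharibian [9] extended this to inverse-polynomial accuracy. At constant Frobenius accuracy there are now polynomial-time algorithms [16, 3].

Both hardness proofs are Turing reductions: they optimise over separable states by calling a membership oracle many times. Ioannou [12] formulated an approximate version, QSEP, that lies in NP. He called its completeness under many-one (Karp) reductions "a major open question", and suggested that it "may be the first natural example of a problem that is Turing-NP-complete but not Karp-NP-complete".

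The exact problem is known to be an instance of the existential theory of the reals [2]. To our knowledge, its best lower bound was NP-hardness under Turing reductions, the form still used in recent work such as [6].

On the dual side, several positivity problems for polynomials are known to be hard for the complement of $\exists\mathbb R$ [17, 14, 4]. The oracle reduction does not transfer these results to separability, because it would have to run with exponentially many bits of accuracy.

### New results

All reductions below are polynomial-time many-one reductions.

**Theorem 1.** *Deciding whether a given state is separable is $\exists\mathbb R$-complete. This holds even for states $\rho=A/(12d^2)$ that equal their partial transpose, where $A$ has entries in $\{0,\pm3,8,12,24\}$.*

In particular, exact separability is in NP if and only if $\mathrm{NP}=\exists\mathbb R$.

**Theorem 2.** *There is a constant $\gamma>0$ such that it is NP-hard, under many-one reductions, to distinguish the following cases for a given state $\rho$:*

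- *every trace-one Hermitian matrix within distance $\gamma d^{-7}$ of $\rho$ is separable;*
- *$\Delta(\rho)>\gamma d^{-7}$.*

*Consequently QSEP is NP-complete under many-one reductions.*

**Theorem 3.** *Given a state $\rho$ and a rational $\theta>0$, deciding whether $\Delta(\rho)^2<\theta$ is $\exists\mathbb R$-complete. Hardness holds under the promise that $\rho$ is positive definite and $\Delta(\rho)^2\ne\theta$.*

**Theorem 4.** *For every $k\ge1$ there is an entangled state $\rho_k$ of the form in Theorem 1, with $d=\Theta(k)$ and $\Delta(\rho_k)\le2^{-2^k}$. Every witness for $\rho_k$ with entries in $\mathbb Q(i)$ has bit length $2^{\Omega(d)}$.*

### Method and credit

We use three ideas. The second comes from the work of Kiefer and Tang [14] on minimising bisimilarity distances in Markov decision processes.

1. *Masking*, which resembles noninterference [14, §3]: randomise so that everything observable is independent of a secret. Our secret is a solution of a system of equations, and the observables are its fourth moments. After randomisation these moments do not depend on the solution. The reduction can therefore write them down without knowing whether a solution exists.
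2. *Repeated squaring inside one strict inequality* [14, §4]. This converts exact solvability into a strict inequality with a doubly exponentially small margin.
3. *Taking the value of an explicit candidate as the threshold* (compare [14, §5]), so that the only question is whether the candidate can be improved.

The first idea underlies all four theorems. Theorem 3 also uses the other two, and Theorem 4 uses the squaring chain.

The randomisation is a random gauge transformation on a graph, a form of Kilian's randomisation of group products [15]. Broadbent and Grilo [5] used local simulatability in a similar spirit, to obtain many-one hardness for consistency of local density matrices.

## 2. Quartic forms and witnesses

For a linear functional $L$ on real quartic forms in $x_1,\dots,x_d$, define a matrix on $\mathbb C^d\otimes\mathbb C^d$ by
$$(M_L)_{(i,k),(j,l)}=L(x_ix_jx_kx_l).$$
It is real and symmetric, and it equals its partial transpose.

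For a quartic form $p$, let $T$ be the symmetric tensor with $p(x)=T(x,x,x,x)$. Let $c=\sum|T_{ijkl}|$, which is the sum of the absolute values of the coefficients of $p$. Define
$$(W_p)_{(i,k),(j,l)}=T_{ijkl}+c\left(\delta_{ij}\delta_{kl}-\tfrac12\delta_{ik}\delta_{jl}-\tfrac12\delta_{il}\delta_{jk}\right).$$

**Lemma 5.** *The matrix $W_p$ is block positive if and only if $p\ge0$ on $\mathbb R^d$. Moreover $\operatorname{tr}(W_pM_L)=L(p)$ and $\|W_p\|\le3cd$.*

*Proof.* For real $x,y$ put
$$B(x,y)=\langle x\otimes y,W_p(x\otimes y)\rangle=T(x,x,y,y)+c\left(|x|^2|y|^2-\langle x,y\rangle^2\right).$$
Then $B(x,x)=p(x)$. This gives the trace formula, and it shows that block positivity implies $p\ge0$. The norm bound follows from the triangle inequality.

Suppose $p\ge0$. To show $B(x,y)\ge0$ we may rescale so that $|x|=|y|$. Then $x=u+v$ and $y=u-v$ with $u\perp v$, and
$$B(x,y)=p(u)+p(v)-2T(u,u,v,v)+4c|u|^2|v|^2\ge0,$$
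because $|T(u,u,v,v)|\le c|u|^2|v|^2$.

The entries of $W_p$ are invariant under $i\leftrightarrow j$ and under $k\leftrightarrow l$. Hence, for $a=a_1+ia_2$ and $b=b_1+ib_2$ with $a_r,b_s$ real,
$$\langle a\otimes b,W_p(a\otimes b)\rangle=\sum_{r,s\in\{1,2\}}B(a_r,b_s)\ge0.\qquad\square$$

## 3. From real arithmetic to unit quaternions

An *averaging system* has variables ranging over $[-1,1]$ and equations of the forms
$$x=0,\qquad x=1,\qquad x=-1,\qquad z=xy,\qquad z=(x+y)/2.$$
The variables in an equation need not be distinct.

**Lemma 6.** *Feasibility of averaging systems is $\exists\mathbb R$-hard.*

*Proof.* For every integer polynomial $f$, some multiple $2^{-s}f$ can be computed from the variables and $0,\pm1$ by products and averages. Indeed, the set of such $f$ is closed under products. It is also closed under sums, since averaging with $0$ lets us equalise the exponents $s$.

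All intermediate values lie in $[-1,1]$. Introducing a variable for each of them, and setting the last to $0$, expresses $f=0$ as an averaging system.

It is $\exists\mathbb R$-complete to decide whether equations of the forms $x=1$, $x+y=z$ and $xy=1$ have a common solution in $[1/2,2]^n$ [1]. Replace each variable $x$ by $(5+3x)/4$, with $x\in[-1,1]$, and clear denominators. Up to renaming of variables, the resulting equations come from a fixed finite list. So each becomes an averaging system of bounded size. $\square$

Let $S^3$ be the group of unit quaternions. A *word system* is a finite list of relations $w=1$ or $w=-1$, where $w$ is a nonempty word, without inverses, in generators ranging over $S^3$. We use three standard facts.

- An element $q\in S^3$ satisfies $q^2=-1$ exactly when $\operatorname{Re}q=0$.
- The centraliser in $S^3$ of such a $q$ is $\{e^{q\alpha}=\cos\alpha+q\sin\alpha\}$.
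- Two elements of $S^3$ are conjugate exactly when their real parts agree.

For words $u,v$, the notation $u=v$ abbreviates the two relations $uR=1$ and $vR=1$, with $R$ a fresh generator. The notation $u\sim v$ abbreviates $Qu=vQ$ with $Q$ fresh. It expresses $\operatorname{Re}u=\operatorname{Re}v$.

Given an averaging system, take generators $I,J$ and a generator $X$ for each variable $x$. Impose the *base relations*
$$I^2=-1,\qquad J^2=-1,\qquad (IJ)^2=-1,\qquad XI=IX\ \text{ for each variable }x.$$
Translate each equation as follows, with $U,V,V',Y'$ fresh each time.

| Equation | Relations |
|---|---|
| $x=\pm1$ | $X=\pm1$ |
| $x=0$ | $X^2=-1$ |
| $z=xy$ | $Y'J=JY'$, $\ Y'\sim Y$, $\ XY'\sim Z$ |
| $z=(x+y)/2$ | $UI=IU$, $\ VI=IV$, $\ X=UV$, $\ U=YV$, $\ V'J=JV'$, $\ V'\sim V$, $\ UV'\sim Z$ |

All the resulting words have bounded length.

**Lemma 7.** *The tuples $(\operatorname{Re}X)_x$ arising from solutions of this word system are exactly the solutions of the averaging system.*

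*Proof.* The base relations say that $I$, $J$ and $IJ$ have real part zero, and that each $X$ has the form $e^{I\alpha}$. They allow arbitrary real parts in $[-1,1]$. We show that, given the base relations, each row is solvable in its fresh generators exactly when its equation holds for the real parts.

This is clear for the first two rows. For the third it follows from
$$\operatorname{Re}(e^{I\alpha}e^{J\beta})=\cos\alpha\cos\beta.$$

In the fourth row, write $U=e^{I\varphi}$ and $V=e^{I\psi}$. The relations force
$$\operatorname{Re}X=\cos(\varphi+\psi),\qquad\operatorname{Re}Y=\cos(\varphi-\psi),\qquad\operatorname{Re}Z=\cos\varphi\cos\psi.$$
Hence $\operatorname{Re}Z=(\operatorname{Re}X+\operatorname{Re}Y)/2$. Conversely, suppose this equation holds, with $X=e^{I\alpha}$ and $Y=e^{I\beta}$. Then take $\varphi=(\alpha+\beta)/2$, $\psi=(\alpha-\beta)/2$ and $V'=e^{J\psi}$. $\square$

## 4. From words to graphs

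In this paper a *signed graph* is a finite simple bipartite graph in which two distinct 4-cycles share at most one edge, together with a sign $\operatorname{sgn}(C)=\pm1$ for **every** 4-cycle $C$.

A *labelling* assigns $g_{uv}\in S^3$ to each ordered pair of adjacent vertices, with $g_{vu}=g_{uv}^{-1}$. The *holonomy* of a walk is the ordered product of its labels. The *defect* of a 4-cycle is
$$\operatorname{def}_g(C)=|\operatorname{hol}(C)-\operatorname{sgn}(C)|.$$
Changing the starting vertex or the direction conjugates or inverts the holonomy, so the defect is well defined. A labelling is *flat* if all defects vanish.

**Lemma 8.** *From a word system one can construct a signed graph in polynomial time with the following properties. Its 4-cycles are partitioned into sets $D_r$, one for each relation $r=(w=\epsilon)$. Each $D_r$ has size $O(|w|^2)$ and a distinguished member $C_r$. Furthermore:*

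*(a) Every assignment $\mathbf X$ to the generators yields a labelling in which each $C_r$ has defect $|w(\mathbf X)-\epsilon|$ and all other 4-cycles have defect zero.*

*(b) Every labelling $g$ yields an assignment $\mathbf X$ with $|w(\mathbf X)-\epsilon|\le\sum_{C\in D_r}\operatorname{def}_g(C)$ for each $r$.*

*In particular, the word system is solvable if and only if there is a flat labelling.*

*Proof.* **Construction.** Take a vertex $o$ and, for each generator, an oriented cycle of length 12 through $o$. These cycles are otherwise disjoint. Call their union the *rose*. Each rose vertex has a position in $\mathbb Z/12$, with $o$ at position $0$.

For a relation $r=(w=\epsilon)$, the word $w$ spells a closed walk $a_0,\dots,a_\ell=a_0=o$ in the rose, where $\ell=12|w|$. Indices are read modulo $\ell$. Since $a_t$ has position $t\bmod12$, we have $a_t\ne a_{t+2}$.

Add a new grid of $m\times m$ unit squares, where $m=3|w|$. Let $b_0,\dots,b_{\ell-1}$ be its boundary cycle, starting at a corner. Join each $b_t$ to $a_t$ by an edge, called a *spoke*.

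Let $D_r$ consist of the unit squares of this grid and the *collar squares* $b_ta_ta_{t+1}b_{t+1}$. Let $C_r$ be the collar square with $t=\ell-1$. Give $C_r$ the sign $\epsilon$, and give the other members of $D_r$ the sign $+1$.

**The graph is bipartite.** Colour the rose by parity of position. Colour each grid properly, giving $b_0$ the colour opposite to that of $o$. Then every spoke joins opposite colours.

**There are no other 4-cycles.** A 4-cycle uses an even number of spokes. It cannot use four, because each grid vertex lies on at most one spoke. If it uses none, it is a unit square, because the rose has no 4-cycle.

Suppose it uses two. Their grid ends $b_s\ne b_t$ are joined along the cycle by a grid path of length $j\in\{1,2\}$. Since $m\ge3$, this forces $s-t\equiv\pm j\pmod\ell$. If $j=2$, the cycle can close only if $a_s=a_t$, which is impossible. If $j=1$, it is a collar square.

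**Distinct 4-cycles share at most one edge.** This is clear for two unit squares. It also holds for a unit square and a collar square, since the latter has only one grid edge. Distinct collar squares have distinct grid edges. If they are consecutive, they share one spoke and have different rose edges. Otherwise they share at most their rose edge.

**Proof of (a).** Label the first edge of each generator's cycle with the value of that generator. Label all other rose edges and all grid edges with $1$. For $0\le t<\ell$ put $g_{b_ta_t}=\operatorname{hol}(a_0\cdots a_t)$. Then $C_r$ has holonomy $w(\mathbf X)$, and every other member of $D_r$ has holonomy $1$.

**Proof of (b).** Assign to each generator the holonomy of its cycle. Then $a_0\cdots a_\ell$ has holonomy $w(\mathbf X)$.

Suppose a walk is changed by replacing an arc of a 4-cycle $C$ with the complementary arc. Its holonomy changes from $h$ to $h'$, where $|h-\operatorname{sgn}(C)h'|=\operatorname{def}_g(C)$. Inserting or deleting a backtrack $uvu$ does not change the holonomy.

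These moves contract $a_0\cdots a_\ell$ to the trivial walk using each member of $D_r$ once. First replace each step $a_ta_{t+1}$ by $a_tb_tb_{t+1}a_{t+1}$ and cancel backtracks. Then shrink the grid boundary one unit square at a time. The product of the signs used is $\epsilon$, so the triangle inequality gives (b). $\square$

## 5. A state that does not depend on the solution

Fix a signed graph $\Gamma$ with $N\ge1$ edges, and put $d=4N$. Orient the edges arbitrarily. View $z\in\mathbb R^d$ as a tuple of quaternions $z_e$, with real coordinates $z_{e,a}$ in the basis $(u_0,u_1,u_2,u_3)=(1,\mathbf i,\mathbf j,\mathbf k)$. Write $z_{uv}$ for $z_e$ or $\bar z_e$, according to the orientation of $e=\{u,v\}$. Labellings are the points with all $|z_e|=1$.

Call an edge set *small* if it is a forest or a 4-cycle. Since $\Gamma$ is simple and bipartite, every set of at most four edges is small. For each small set $F$, define a distribution $\mu_F$ on its labels:

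- If $F$ is a forest, the labels are independent and uniform on $S^3$.
- If $F$ is a 4-cycle $C$, with labels $g_1,\dots,g_4$ read around it, then $g_1,g_2,g_3$ are independent and uniform, and $g_1g_2g_3g_4=\operatorname{sgn}(C)$.

The uniform measure is invariant under translations and inversion. So in the second case any three of the labels are independent and uniform. Hence $\mu_C$ does not depend on how $C$ is traversed, and the distributions $\mu_F$ are consistent under restriction.

Define $L$ on a quartic monomial as its expectation under $\mu_F$, where $F$ is the set of edges that the monomial involves. Extend linearly. By consistency,
$$L(p)=\mathbb E_{\mu_F}\,p\quad\text{whenever $p$ involves only edges of a small set $F$.}\tag{1}$$

The fourth moments of the uniform measure on $S^3$ give
$$L(z_{e,a}^4)=\tfrac18,\qquad L(z_{e,a}^2z_{e,b}^2)=\tfrac1{24}\ \ (a\ne b),\qquad L(z_{e,a}^2z_{f,b}^2)=\tfrac1{16}\ \ (e\ne f).\tag{2}$$
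On a 4-cycle, the coordinate $g_{4,h}$ equals $\operatorname{sgn}(C)\operatorname{Re}(g_1g_2g_3u_h)$. Also $\mathbb E[g_{j,a}\,g_j]=u_a/4$. Therefore
$$L(g_{1,a}g_{2,b}g_{3,c}g_{4,h})=\tfrac1{64}\operatorname{sgn}(C)\operatorname{Re}(u_au_bu_cu_h)\in\{0,\pm\tfrac1{64}\}.\tag{3}$$
The coordinates of each $g_j$ are those of the corresponding $z_e$, up to sign. Every other monomial is supported on a forest and has an odd exponent, so $L$ vanishes on it.

Put
$$\rho_\Gamma=M_L/N^2.$$
This matrix is computable in polynomial time. Since $192N^2=12d^2$, it has the form stated in Theorem 1.

**Lemma 9.** *The matrix $\rho_\Gamma$ is a state, whether or not a flat labelling exists.*

*Proof.* By (1), $\operatorname{tr}M_L=\sum_{e,f}L(|z_e|^2|z_f|^2)=N^2$. It remains to show that $L(q^2)\ge0$ for every real quadratic form $q$.

Define the *type* of $z_{e,a}z_{f,b}$ as the symmetric difference of the vertex sets $e$ and $f$. In each monomial of (2) and (3), every vertex meets an even number of the four edges, counted with multiplicity. So $L$ vanishes on products of monomials of different types. We may therefore assume that all monomials of $q$ have the same type.

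- *The type is empty.* Each monomial of $q^2$ involves at most two edges. So $L(q^2)$ is the expectation of $q^2$ under independent uniform labels on all edges, and is nonnegative.
- *The type is $\{u,v\}$.* Then $q$ involves only edges on paths of length two from $u$ to $v$. There are at most two such paths, since three would give two 4-cycles sharing two edges. So these edges form a small set, and (1) gives $L(q^2)\ge0$.
- *The type has four vertices.* Then $q$ involves only edges among them. A bipartite graph on four vertices is a forest or a 4-cycle, so (1) applies again. $\square$

The next lemma is the masking step.

**Lemma 10.** *For every labelling $g$,*
$$\Delta(\rho_\Gamma)\le\frac{79}{N^2}\sum_C\operatorname{def}_g(C).$$
*In particular, if a flat labelling exists then $\rho_\Gamma$ is separable.*

*Proof.* Choose independent uniform $h_v\in S^3$, one for each vertex, and put
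$$z_{uv}=h_u\,g_{uv}\,h_v^{-1}.$$
This random labelling has $|z|^2=N$. So $\sigma=\mathbb E[zz^T\otimes zz^T]/N^2$ is an average of product states. It is separable because the separable states form a compact convex set. We compare its entries with those of $\rho_\Gamma$.

Order the edges of a forest so that each has an endpoint $v$ not met by earlier edges. Conditionally on all $h_u$ with $u\ne v$, the earlier labels are fixed and the new label is uniform. So the labels on a forest are independent and uniform. Hence $\sigma$ and $\rho_\Gamma$ agree on every entry whose monomial is supported on a forest.

Now let $z_1,\dots,z_4$ be the labels around a 4-cycle $C$, and put $z_4'=\operatorname{sgn}(C)(z_1z_2z_3)^{-1}$. Then $(z_1,z_2,z_3,z_4')$ has law $\mu_C$. The product $z_1z_2z_3z_4$ is conjugate to the holonomy of $C$ under $g$, so $|z_4-z_4'|=\operatorname{def}_g(C)$.

Thus each of the $4^4$ monomials involving all four edges of $C$ has expectation within $\operatorname{def}_g(C)$ of its $L$-value. Each occupies $4!$ matrix entries, and $\sqrt{4^4\cdot4!}<79$. Summing over $C$ gives the bound. $\square$

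For the converse, fix a traversal $v_0v_1v_2v_3$ of each 4-cycle and define the integer quartic form
$$P(z)=\sum_{\{e,f\}}\left(|z_e|^2-|z_f|^2\right)^2+\sum_C\left|z_{v_0v_1}z_{v_1v_2}-\operatorname{sgn}(C)\,z_{v_0v_3}z_{v_3v_2}\right|^2.\tag{4}$$
On a labelling, the summand for $C$ is its squared defect. The nontrivial zeros of $P$ are exactly the positive multiples of flat labellings.

**Lemma 11.** *There is an absolute constant $c_0>0$ with the following property. If $0<\eta\le1$ and every labelling has a 4-cycle of defect at least $\eta$, then $\Delta(\rho_\Gamma)\ge c_0\eta^2d^{-5}$.*

*Proof.* Each summand of (4) involves a small set $F$ and vanishes $\mu_F$-almost surely. By (1), $L(P)=0$.

Put $\kappa=\eta/6$. We claim that $P(z)\ge\kappa^2$ whenever $\max_e|z_e|=1$. Suppose not. Then $1-|z_e|\le1-|z_e|^2<\kappa$ for every $e$. So $g_e=z_e/|z_e|$ is a labelling with $|g_e-z_e|<\kappa$. Replacing the four factors in a cycle term of (4) one at a time gives $\operatorname{def}_g(C)<5\kappa<\eta$ for every $C$. This contradicts the hypothesis.

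When $\max_e|z_e|=1$ we have $|z|^4\le N^2$. By homogeneity, the form
$$p=P-\kappa^2|z|^4/N^2$$
is therefore nonnegative. By Lemma 5, $W_p$ is block positive and $\operatorname{tr}(W_p\rho_\Gamma)=-\kappa^2/N^2$.

Two edges lie in at most one common 4-cycle, so there are at most $N^2$ such cycles. The coefficients of $p$ thus have absolute sum $O(N^2)$, and $\|W_p\|=O(d^3)$. For every separable $\sigma$,
$$\kappa^2/N^2\le\operatorname{tr}\big(W_p(\sigma-\rho_\Gamma)\big)\le\|W_p\|\,\|\sigma-\rho_\Gamma\|.\qquad\square$$

## 6. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** By Carathéodory's theorem, a state is separable exactly when it equals $\sum_{j=1}^{d^4}a_ja_j^*\otimes b_jb_j^*$ for some vectors $a_j,b_j$. This is an existential sentence of polynomial size, so the problem is in $\exists\mathbb R$.

Given an averaging system, construct $\Gamma$ by Lemmas 7 and 8. Output $\rho_\Gamma$, which is a state by Lemma 9.

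If the system is feasible, there is a flat labelling, and $\rho_\Gamma$ is separable by Lemma 10. If it is infeasible, the largest defect is a positive continuous function on the compact set of labellings. It is therefore bounded below, and $\rho_\Gamma$ is entangled by Lemma 11. Hardness now follows from Lemma 6. $\square$

**Proof of Theorem 2.** We reduce from positive one-in-three satisfiability, which is NP-complete [8, problem LO4]. Each clause has three distinct variables, exactly one of which must be true. Encode a clause by
$$x^2=y^2=z^2=1,\qquad x+y+z+1=0.$$
Convert these equations into a fixed averaging system as in Lemma 6, using fresh auxiliary variables for each clause. Then construct the word system and $\Gamma$. If the formula is satisfiable, $\rho_\Gamma$ is separable.

The relations belonging to one clause, together with the base relations for $I$, $J$ and that clause's variables, form a copy of one fixed word system $\Sigma$. Call an assignment to $\Sigma$ *good* if one of $\operatorname{Re}X,\operatorname{Re}Y,\operatorname{Re}Z$ is positive and the other two are negative.

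The assignments that are not good form a compact set, which contains no solution of $\Sigma$ by Lemma 7. So each of them violates some relation by at least an absolute constant $\eta_0>0$.

Suppose the formula is unsatisfiable. Every assignment to the generators then fails to be good on some clause. Otherwise, setting $x$ true when $\operatorname{Re}X>0$ would satisfy the formula. The sets $D_r$ have bounded size, so by Lemma 8(b) every labelling has a defect of at least an absolute constant $\eta_1>0$. Lemma 11 gives
$$\Delta(\rho_\Gamma)\ge3\gamma d^{-5}$$
for a fixed rational $\gamma\in(0,1)$.

Put $t=\gamma d^{-5}$ and output
$$\rho=(1-t)\rho_\Gamma+t\,\mathbb 1/d^2.$$
Since $\|\rho-\rho_\Gamma\|\le t$, an unsatisfiable formula gives $\Delta(\rho)\ge2\gamma d^{-5}>\gamma d^{-7}$.

Gurvits and Barnum [11] proved that every trace-one Hermitian matrix within distance $d^{-2}$ of $\mathbb 1/d^2$ is separable. For a satisfiable formula, convexity then shows that every trace-one Hermitian matrix within distance $td^{-2}=\gamma d^{-7}$ of $\rho$ is separable.

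Finally, an instance of QSEP [12] consists of a state, a bit length and tolerances. It asks for a $d^4$-term product decomposition, with numbers of that bit length, which is normalised and reproduces the state within the tolerances. Use $\rho$, tolerances $\gamma d^{-7}/4$, and bit length a sufficiently large multiple of $\log d$.

If $\rho$ is separable, rounding an exact decomposition gives a valid one. Conversely, normalising any valid decomposition gives a separable state within $\gamma d^{-7}$ of $\rho$. This is a many-one reduction to QSEP, which lies in NP. $\square$

## 7. Repeated squaring: proofs of Theorems 3 and 4

The next lemma is a homogeneous quartic version of the construction in [14, §4]. Related degree-four hardness results appear in [17, 4], and we use the lemma only as a tool.

**Lemma 12.** *Given a nonnegative integer quartic form $P$ in $d\ge2$ variables, one can compute in polynomial time an integer quartic form $p$ that takes a negative value if and only if $P$ has a nontrivial real zero.*

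*Proof.* Let $H\ge2d+2$ bound the absolute values of the coefficients of $P$. By [13, Theorem 1], the minimum of $P$ on the unit sphere is either zero or at least $(16\cdot4^dH)^{-d8^d}$. Choose a polynomially bounded $k\ge1$ such that this quantity is at least $2^{-2^k}$.

In variables $y$, $u\in\mathbb R^d$ and $t=(t_0,\dots,t_k)$, put
$$p=P(u)-t_k^4+256\Big[(|u|^2+|t|^2-y^2)^2+(yt_0-y^2/8)^2+\sum_{i=1}^k(yt_i-t_{i-1}^2)^2\Big].$$

Suppose $P$ has a nontrivial zero $u$. Take $y=1$ and $t_i=8^{-2^i}$, and scale $u$ so that $|u|^2=1-|t|^2$. Then $p=-t_k^4<0$.

Conversely, suppose $p<0$ at some point, and put $s=|t_k|>0$. Then $P(u)<s^4$, and each expression squared inside the brackets has absolute value at most $s^2/16$.

The first expression gives $y^2\ge s^2/2>0$. Rescale so that $y=1$. Then $s^2\le2$, so all the expressions have absolute value at most $1/8$. This gives $|t_0|\le1/4$, and inductively $|t_i|\le1/16+1/8\le1/4$. In particular $s\le1/4$.

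If $i\ge1$ and $|t_i|\ge s$, then $|t_{i-1}|\ge s$, since otherwise
$$s\le|t_i|\le s^2+s^2/16<s.$$
By downward induction, $|t_i|\ge s$ for all $i$. Consequently
$$|t_i|\le t_{i-1}^2+s^2/16\le2t_{i-1}^2,$$
and so $2|t_i|\le(2|t_0|)^{2^i}\le2^{-2^i}$.

It follows that $|t|^2\le1/12$, and hence $|u|^2\ge1/2$. Therefore
$$P(u)/|u|^4<4s^4<2^{-2^k}.$$
So the minimum of $P$ on the unit sphere is zero. $\square$

**Proof of Theorem 3.** Membership follows from Carathéodory's theorem, as before.

For hardness, start with an averaging system. Construct $\Gamma$, the form $P$ of (4), and the form $p$ of Lemma 12, say in $n$ variables. By the proof of Theorem 1 and Lemma 5:

- if the system is feasible, $\rho_\Gamma$ is separable and $W_p$ is not block positive;
- if it is infeasible, $\rho_\Gamma$ is entangled and $W_p$ is block positive.

Let $S$ be the swap operator on $\mathbb C^2\otimes\mathbb C^2$. It is block positive and has trace $2$. Put $\tau=(2\cdot\mathbb 1-S)/6$. This is the average of $aa^*\otimes(\mathbb 1-aa^*)$ over unit vectors $a\in\mathbb C^2$, so it is a separable state. Its least eigenvalue is $1/6$, and $\operatorname{tr}(S\tau)=0$.

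Use the local space $\mathbb C^m=\mathbb C^n\oplus\mathbb C^d\oplus\mathbb C^2$. Extend operators on the three blocks $\mathbb C^n\otimes\mathbb C^n$, $\mathbb C^d\otimes\mathbb C^d$ and $\mathbb C^2\otimes\mathbb C^2$ by zero. This preserves separability and block positivity. Compressing a separable state to one of these blocks gives a nonnegative multiple of a separable state.

Define
$$W=W_p+KS,\qquad\lambda=\frac{\operatorname{tr}W}{m^2},\qquad\sigma_0=\frac{\rho_\Gamma+\tau}{2},$$
where $K$ is a positive integer of polynomial bit length, large enough that $\lambda>\|W_p\|$. Then $\operatorname{tr}(W\sigma_0)=0$. With $\varepsilon=1/(12K)$, output
$$\rho=\sigma_0+\varepsilon(\lambda\mathbb 1-W),\qquad\theta=\|\rho-\sigma_0\|^2.$$
Thus the threshold is the value of the explicit candidate $\sigma_0$.

The matrix $\rho$ has trace one. On the block $\mathbb C^2\otimes\mathbb C^2$ it equals $\tau/2-S/12+\varepsilon\lambda\mathbb 1$, which is positive definite. On the orthogonal complement it is positive definite because $\lambda>\|W_p\|$. So $\rho$ is a positive definite state, and $\theta$ is a positive rational.

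For every state $\sigma$, expanding the square gives
$$\|\sigma-\rho\|^2=\theta+\|\sigma-\sigma_0\|^2+2\varepsilon\operatorname{tr}(W\sigma).\tag{5}$$

If the system is infeasible, then $W$ is block positive and $\sigma_0$ is entangled. So (5) exceeds $\theta$ for every separable $\sigma$, and $\Delta(\rho)^2>\theta$.

If the system is feasible, then $\sigma_0$ is separable and some product state $\pi$ has $\operatorname{tr}(W\pi)<0$. For $\sigma=(1-t)\sigma_0+t\pi$, expression (5) equals
$$\theta+t^2\|\pi-\sigma_0\|^2+2\varepsilon t\operatorname{tr}(W\pi).$$
This is less than $\theta$ for small $t>0$, so $\Delta(\rho)^2<\theta$. $\square$

**Proof of Theorem 4.** Consider the system
$$x_0=\tfrac12,\qquad x_i=x_{i-1}^2\quad(1\le i\le k),\qquad x_k=0,$$
where $\frac12$ is written as the average of $0$ and $1$. Let $\rho_k$ be the associated state. Then $d=\Theta(k)$, and $\rho_k$ is entangled because the system is infeasible.

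Without its last equation, the system has a solution with $x_k=2^{-2^k}$. By Lemma 7 there is an assignment satisfying every relation except $X_k^2=-1$, for which
$$|X_k^2+1|=|X_k+X_k^{-1}|=2\cdot2^{-2^k}.$$
Lemmas 8(a) and 10 give
$$\Delta(\rho_k)\le158N^{-2}\,2^{-2^k}\le2^{-2^k},$$
since the graph has more than 12 edges.

Let $W$ be a witness for $\rho_k$ of bit length $b$. After clearing denominators, $W$ has Gaussian integer entries and $\|W\|\le2^{O(b)}$. Then $\operatorname{tr}(W\rho_k)$ is a negative integer multiple of $1/(12d^2)$. For a closest separable state $\sigma$,
$$\frac1{12d^2}\le\operatorname{tr}\big(W(\sigma-\rho_k)\big)\le2^{O(b)}\,2^{-2^k}.$$
Hence $b=\Omega(2^k)=2^{\Omega(d)}$. $\square$

**A remaining question.** The states in Theorem 1 are singular, so the separable ones lie on the boundary of the separable set. We do not know whether membership in the interior of that set is also $\exists\mathbb R$-hard.

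## References

1. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM* 69 (2022).
2. P. Badziąg, P. Horodecki, R. Horodecki. Towards efficient algorithm deciding separability of distributed quantum states. arXiv:quant-ph/0504041.
3. M. Bernasconi, G. Malavolta. Polynomial-time algorithms for nuclear tensor norms and multipartite quantum separability. arXiv:2610.03637.
4. M. Bläser, S. Dutta, G. Jindal. Problems from optimization and computational algebra equivalent to Hilbert's Nullstellensatz. arXiv:2510.19704.
5. A. Broadbent, A. B. Grilo. QMA-hardness of consistency of local density matrices with applications to quantum zero-knowledge. *SIAM J. Comput.* 51 (2022).
6. L. O. Conlon et al. Deciding the attainability of the multiparameter quantum Fisher information is NP-hard. arXiv:2609.35975.
7. J. Canny. Some algebraic and geometric computations in PSPACE. STOC 1988. (Source of the inclusion ∃ℝ ⊆ PSPACE.)
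8. M. R. Garey, D. S. Johnson. *Computers and Intractability.* Freeman, 1979.
9. S. Gharibian. Strong NP-hardness of the quantum separability problem. *Quantum Inf. Comput.* 10 (2010). arXiv:0810.4507.
10. L. Gurvits. Classical deterministic complexity of Edmonds' problem and quantum entanglement. STOC 2003.
11. L. Gurvits, H. Barnum. Largest separable balls around the maximally mixed bipartite quantum state. *Phys. Rev. A* 66, 062311 (2002).
12. L. M. Ioannou. Computational complexity of the quantum separability problem. *Quantum Inf. Comput.* 7 (2007). arXiv:quant-ph/0603199.
13. G. Jeronimo, D. Perrucci, E. Tsigaridas. On the minimum of a polynomial function on a basic closed semialgebraic set and applications. *SIAM J. Optim.* 23 (2013).
14. S. Kiefer, Q. Tang. Minimising the probabilistic bisimilarity distance. CONCUR 2024.
15. J. Kilian. Founding cryptography on oblivious transfer. STOC 1988.
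16. G. Malavolta. Quantum separability in polynomial time. arXiv:2607.23773.
17. J. Ouaknine, J. Worrell. Ultimate positivity is decidable for simple linear recurrence sequences. ICALP 2014. arXiv:1309.1914.
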